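\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Zpbar}{\overline{\mathbf{Z}}_p}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
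\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Adjoint Selmer groups without patching]{Adjoint Selmer groups of unitary type without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newton and Thorne proved that the adjoint Bloch--Kato Selmer group of an automorphic Galois representation of unitary type is zero when its image over the $p$-cyclotomic tower is enormous. We give a short proof of their theorem, for every prime $p$ and every residual representation. It uses one auxiliary prime, an explicit derivation of a Hecke algebra, and global reciprocity. No deformation rings or patching are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\textbf{Context.} Let $F/F^+$ be a totally imaginary quadratic extension of a totally real field, and let $c$ denote a complex conjugation. A cuspidal automorphic representation $\pi$ of $\GL_n(\bA_F)$ with $\pi^c\cong\pi^\vee$ is said to be of unitary type. When $\pi$ is also regular algebraic, each isomorphism $\iota:\Qpbar\to\bC$ gives rise to a Galois representation $r_{\pi,\iota}:G_F\to\GL_n(\Qpbar)$, whose adjoint representation extends naturally to $G_{F^+}$. The Bloch--Kato conjectures predict that $H^1_f(F^+,\ad r_{\pi,\iota})$ is zero. In other words, $r_{\pi,\iota}$ should be rigid among conjugate self-dual geometric representations.

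\textbf{Our results.} We give a new proof of the main theorem of Newton and Thorne \cite{NT23}.

\begin{introthm}\label{thm_main}
Let $\pi$ be a regular algebraic, cuspidal automorphic representation of $\GL_n(\bA_F)$ of unitary type. For any prime $p$ and any $\iota:\Qpbar\to\bC$ such that $r_{\pi,\iota}(G_{F(\zeta_{p^\infty})})$ is enormous \textup{(}Definition \ref{def_enormous}\textup{)}, we have $H^1_f(F^+,\ad r_{\pi,\iota})=0$.
\end{introthm}

Earlier theorems of Kisin \cite{Kis04} and Allen \cite{All16} made assumptions on the residual representation. Without these, one loses control of the size of the spaces of automorphic forms at Taylor--Wiles level. The proof in \cite{NT23} deals with this by combining a comparison of deformations with pseudodeformations, the pseudodeformation rings of \cite{WWE19}, a comparison of spherical with Iwahori level, and Pan's ultrapatching \cite{Pan22}. Thorne \cite{Tho22} extended that method so as to replace `enormous' by `irreducible', and A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW26} extended it to representations with no self-duality. We do not reprove these two generalizations.

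Our proof uses none of those four ingredients. Write $\rho=r_{\pi,\iota}$. By global duality, it is enough to show that every class $\psi\in H^1_f(F^+,\ad\rho(1))$ is zero. We test $\psi$ against a class $\phi$ modulo $p^N$ which ramifies above one Taylor--Wiles place of $F^+$. There are three steps.

The first step is to write down a derivation of the Hecke algebra. Fix, at the original level, an eigenform $f$ and an eigenfunctional $\ell$, both with the eigenvalues $\lambda$ of $\pi$, such that $\ell(f)\ne0$. At the auxiliary place we have a diamond operator $d$, an operator $V$ of $U_q$-type, and a trace map $\Tr$ to the original level. The diamond operators act freely, so we can solve $(d-1)h=V^kf$ modulo $p^N$. Then
\[ D(s)=\ell\bigl(\Tr\,(s-\lambda(s))h\bigr) \]
is a derivation (Proposition \ref{prop_derivation}). This is the usual formula for the first-order variation of an eigenvalue. Its merit here is that the values we need can be computed from $f$ alone, so it does not matter how many other forms appear at the auxiliary level.

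The second step turns $D$ into a cocycle $\phi$, at the cost of a constant which depends only on $\rho$. This is a calculation with an adjugate matrix (Proposition \ref{prop_cocycle}).

The third step is reciprocity. If $\psi\neq0$, we can choose the auxiliary place so that its contribution to the sum of the local invariants of $\phi\cup\psi$ is a non-zero constant, independent of $N$. The other contributions tend to zero as $N\to\infty$, which is absurd.

The idea of bounding an adjoint Selmer group by producing ramified classes from Hecke algebras at auxiliary level is due to Wiles \cite[Chapter 3]{Wil95}. It was developed by Kisin \cite{Kis04} and recently by Khare and Patrikis \cite{KP26}, whose paper is the closest to this one. These works concern $\GL_2$ and have residual hypotheses. Khare and Patrikis obtain explicit bounds, which we do not; they need the $\lambda$-coinvariants at auxiliary level to have rank one and uniformly bounded torsion. The formula for $D$ removes the need for any such control. Annihilating a Selmer class with a single auxiliary prime is the method of Kolyvagin and of Flach \cite{Fla92}. The operator $s\mapsto(s-\lambda(s))h$ and the pairing with $\psi$ are also related in spirit to Venkatesh's derived Hecke operators and reciprocity law \cite{Ven19}.

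We use no result proved in \cite{NT23}, although the choice of Frobenius element and the final base change follow the same lines as there. Our external inputs are also inputs to \cite{NT23}: Galois duality, the standard properties of automorphic Galois representations and base change, and a theorem of Liu. They are stated in \S\ref{sec_notation} and \S\ref{subsec_setup}.

\textbf{Applications.} The results of \cite[\S5]{NT23} on Hilbert modular forms and elliptic curves are deduced there from Theorem \ref{thm_main}, which is also used in the proof of symmetric power functoriality in \cite{NT21}. The argument given here can be substituted in each case.

\textbf{Organization of this paper.} Section \ref{sec_notation} collects known results. Section \ref{sec_galois} contains the Galois theory, and Section \ref{sec_hecke} a calculation with principal series. In Section \ref{sec_reciprocity} we construct $D$ and prove Theorem \ref{thm_main} under some local assumptions, which are removed in Section \ref{sec_general}.

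\section{Notation and preliminaries}\label{sec_notation}

We write $G_L$ for the absolute Galois group of a field $L$ and $\epsilon$ for the $p$-adic cyclotomic character. For a non-archimedean local field $K$, the Weil and inertia groups are $W_K$ and $I_K$. Frobenius elements are geometric, and correspond to uniformizers under $\Art_K$. We put $\rec^T(\mu)=\rec(\mu\otimes|\det|^{(1-n)/2})$, where $\rec$ is the local Langlands correspondence for $\GL_n(K)$. The residue field at a finite place $w$ has $q_w$ elements.

Throughout, $E\subset\Qpbar$ is a finite extension of $\bQ_p$ with ring of integers $\cO$, and $\cO_N=\cO/p^N$. We fix a compatible system $(\zeta_{p^N})_N$ of primitive $p^N$th roots of unity, and use it to identify the module underlying a Tate twist $X(1)$ with that underlying $X$.

If $h\in\GL_n(E)$ has $n$ distinct eigenvalues in $E$, and $\alpha$ is one of them, let $e_{h,\alpha}\in E[h]$ be the projector onto the $\alpha$-eigenline.

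\begin{defn}\label{def_enormous}
A subgroup $H\subset\GL_n(\cO)$ is enormous if the projectors $e_{h,\alpha}$, for those $h\in H$ which have $n$ distinct eigenvalues in $E$, span $M_n(E)$.
\end{defn}

The orthogonal complement of these projectors for the trace form is stable under conjugation by $H$. So the condition says that no simple $E[H]$-submodule of $M_n(E)$ is orthogonal to all of them, which is \cite[Definition 2.23]{NT23}. It is preserved by enlarging $E$. It implies that $H$ spans $M_n(E)$, and so acts absolutely irreducibly.

\subsection{Selmer groups}
Let $K/\bQ_l$ be finite and let $X$ be a continuous representation of $G_K$ over $E$, de Rham if $l=p$. When $l=p$, the subspaces $H^1_f\subset H^1_g$ of $H^1(K,X)$ consist of the classes which vanish after tensoring with $B_{crys}$, respectively $B_{dR}$. When $l\neq p$, they consist of the unramified classes, respectively all classes. The spaces $H^1_f(K,X)$ and $H^1_f(K,X^\vee(1))$ are exact annihilators under local duality \cite[Proposition 3.8]{BK90}.

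If $L$ is a number field and $X$ is a geometric representation of $G_L$, then $H^1_f(L,X)$ is the space of classes lying in $H^1_f$ at every finite place. Writing $h^i$ for $\dim_EH^i$, Poitou--Tate duality gives \cite[Ch.~II, \S2.2]{FPR94}
\begin{multline}\label{eqn_euler}
h^1_f(L,X)-h^1_f(L,X^\vee(1))=h^0(L,X)-h^0(L,X^\vee(1))\\
+\sum_{v|p}\dim_E\bigl(D_{dR}(X|_{G_{L_v}})/\Fil^0\bigr)-\sum_{v|\infty}h^0(L_v,X).
\end{multline}

Let $K/\bQ_p$ be finite, and fix a bounded interval. A finite $\bZ_p[G_K]$-module is \emph{torsion semistable} if it is a quotient of a stable lattice in a semistable representation with Hodge--Tate weights in that interval. We use the main theorem of \cite{Liu07}.

\begin{theorem}[Liu]\label{thm_liu}
Let $\Lambda$ be a finite free $\bZ_p$-module with a continuous action of $G_K$. If $\Lambda/p^N$ is torsion semistable for all $N$, then $\Lambda[1/p]$ is semistable.
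\end{theorem}

\subsection{Automorphic Galois representations}\label{subsec_rho}
Let $\pi$ and $\iota$ be as in Theorem \ref{thm_main}. Choose a model $\rho:G_F\to\GL_n(\cO)$ of $r_{\pi,\iota}$ for which $\rho(G_{F(\zeta_{p^\infty})})$ is enormous. Let $W=M_n(\cO)$, with $G_F$ acting by conjugation, and put $W_E=W[1/p]$ and $W_N=W/p^N$. The trace form identifies each of these with its dual. For a complex conjugation $c\in G_{F^+}$, write $g^c=cgc^{-1}$. The following properties are known; see \cite[Theorem 2.1.1]{BLGGT14}, together with \cite{Car14} for (P3) at $p$ and \cite{BC11} for the symmetry in (P4).
\begin{enumerate}
\item[(P1)] If $w\nmid p$ and $\pi_w$ is unramified, then $\rho$ is unramified at $w$, and its Frobenius eigenvalues are algebraic numbers with all complex absolute values $q_w^{(n-1)/2}$.
\item[(P2)] $\rho$ is de Rham above $p$, with $n$ distinct Hodge--Tate weights for each embedding $F\to\Qpbar$.
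\item[(P3)] For every finite place $w$, we have $\mathrm{WD}(\rho|_{G_{F_w}})^{F\text{-}ss}\cong\rec^T(\iota^{-1}\pi_w)$. Since $\pi_w$ is generic, this implies $H^1_f(F_w,W_E)=H^1_g(F_w,W_E)$ (see \cite[Lemma 1.1.3, Remark 1.2.9]{All16}).
\item[(P4)] For every complex conjugation $c$, there is a perfect symmetric pairing on $E^n$ whose adjoint involution satisfies $\rho(g)^*=\epsilon(g)^{1-n}\rho(g^c)^{-1}$ for $g\in G_F$.
\end{enumerate}
Letting $c$ act by $X\mapsto-X^*$ extends $W_E$ to a representation of $G_{F^+}$, independent of the choice of $c$. This is the representation $\ad r_{\pi,\iota}$ of Theorem \ref{thm_main}. Note that $c$ acts on $W_E(1)$ by $X\mapsto X^*$. From now on we fix $c$, and we take the interval in the definition of `torsion semistable' to be one containing all the Hodge--Tate weights of $\rho$.

\section{Cocycles}\label{sec_galois}

\subsection{Derivations vs.\ cocycles}
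Let $\lambda:T\to\cO$ be a homomorphism of commutative $\cO$-algebras. A \emph{derivation at $\lambda$} is an $\cO$-linear map $D:T\to\cO_N$ such that $D(ss')=\lambda(s)D(s')+\lambda(s')D(s)$. We extend representations linearly to the group algebra $\cO[G_F]$. The next proof rests on the classical device of recovering the regular representation from Gram matrices of the trace form.

\begin{proposition}\label{prop_cocycle}
There is a non-zero $C_0\in\cO$, depending only on $\rho$, with the following property. Let $T\subset\widetilde T$ be commutative $\cO$-algebras, and let $r:G_F\to\GL_n(\widetilde T)$ be a homomorphism whose trace $t$ takes values in $T$. Let $\lambda:T\to\cO$ be an $\cO$-algebra homomorphism with $\lambda\circ t=\tr\rho$, and let $D:T\to\cO_N$ be a derivation at $\lambda$. Then there is an $\cO$-linear map $\delta:\cO[G_F]\to M_n(\cO_N)$ such that
\[ \delta(xy)=\delta(x)\rho(y)+\rho(x)\delta(y),\qquad \tr\delta(x)=C_0\,D(t(x)), \]
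and such that $\rho$ and $\delta$ both vanish on the kernel of $r:\cO[G_F]\to M_n(\widetilde T)$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_{n^2}$ be the elementary matrices, listed column by column. Their transposes form the dual basis for the trace form. As $\rho$ is absolutely irreducible, we can fix a non-zero $\beta\in\cO$ and elements $b_i,b_i'\in\cO[G_F]$ with $\rho(b_i)=\beta e_i$ and $\rho(b_i')=\beta\,{}^te_i$. Put $\gamma=\beta^{2n^2}$. Let $L(x)$ and $L_0(x)$ be the matrices, in the basis $(e_i)$, of left multiplication by $r(x)$ and $\rho(x)$. Thus $L_0(x)$ is block diagonal, with $n$ blocks equal to $\rho(x)$.

Writing $\adj$ for the adjugate, define
\[ X(x)=\bigl(t(b_i'xb_j)\bigr)_{i,j},\qquad g=\det X(1),\qquad A(x)=\adj(X(1))\,X(x). \]
These have entries in $T$. We have $\lambda(X(x))=\beta^2L_0(x)$, so $\lambda(g)=\gamma$ and $\lambda(A(x))=\gamma L_0(x)$.

Over $\widetilde T$ there is a factorization $X(x)=QL(x)R$, where $R$ is the endomorphism $e_j\mapsto r(b_j)$ of $M_n(\widetilde T)$ and $Q$ is the endomorphism $Y\mapsto\sum_i\tr(r(b_i')Y)e_i$. Hence $g=\det Q\det R$ and $A(x)=\det(Q)\adj(R)L(x)R$. It follows that
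\[ A(x)A(y)=gA(xy),\qquad\tr A(x)=n\,g\,t(x). \]
These identities hold over $T$, so we may apply $D$ to them, entry by entry:
\begin{align*}
\gamma\bigl(DA(x)\,L_0(y)+L_0(x)\,DA(y)\bigr)&=\gamma\bigl(DA(xy)+D(g)L_0(xy)\bigr),\\
\tr DA(x)&=n\gamma D(t(x))+D(g)\tr L_0(x).
\end{align*}
Therefore $\Delta(x)=\gamma\bigl(DA(x)-D(g)L_0(x)\bigr)$ satisfies
\[ \Delta(xy)=\Delta(x)L_0(y)+L_0(x)\Delta(y),\qquad\tr\Delta(x)=n\gamma^2D(t(x)). \]
Take $\delta(x)$ to be the sum of the $n$ diagonal blocks of $\Delta(x)$, and $C_0=n\gamma^2$. Finally, if $r(x)=0$ then $X(x)=0$, so $L_0(x)$, $A(x)$ and $\Delta(x)$ are all zero.
\end{proof}

\subsection{Local pairings}
For a finite place $w$ of $F$, the cup product and the trace form give a pairing
\[ \langle\cdot,\cdot\rangle_w:H^1(F_w,W_N)\times H^1(F_w,W(1))\to H^2(F_w,\cO_N(1))=\cO_N. \]
If $q_w\equiv1\bmod p^N$, we call $\tau\in I_{F_w}$ \emph{normalized} if it multiplies the $p^N$th roots of a uniformizer by $\zeta_{p^N}$. The first lemma is the standard formula for the tame symbol.

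\begin{lemma}\label{lem_tame}
Suppose that $q_w\equiv1\bmod p^N$ and that $\rho$ is unramified at $w$. Let $\Phi\in G_{F_w}$ be a Frobenius lift and let $\tau$ be normalized. Let $\phi$ and $\psi$ be cocycles of $G_{F_w}$ with values in $W_N$ and $W(1)$, with $\psi$ zero on inertia. Then $\phi(\tau)$ commutes with $\rho(\Phi)$, and
\[ \langle\phi,\psi\rangle_w=\pm\tr\bigl(\phi(\tau)\psi(\Phi)\bigr), \]
where the sign is a matter of convention and does not depend on $w$.
\end{lemma}

\begin{proof}
Put $I=I_{F_w}$. The $\Phi$-equivariant homomorphism $\phi|_I$ factors through the Kummer character $I\to\mu_{p^N}$, and $\Phi$ acts trivially on $\mu_{p^N}$. This gives the first claim. Up to a universal sign, the invariant map is the Hochschild--Serre isomorphism
\[ H^2(F_w,\cO_N(1))\cong H^1\bigl(G_{F_w}/I,\Hom(I,\cO_N(1))\bigr), \]
followed by evaluation at $\Phi$ and then at $\tau$. Since $\psi$ is inflated from $G_{F_w}/I$, this isomorphism takes $\phi\cup\psi$ to $\phi|_I\cup\psi$, again up to a universal sign.
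\end{proof}

A cocycle $\phi$ with values in $W_N$ defines a module $\cE(\phi)=\cO_N^{2n}$, on which $g$ acts by
\[ \begin{pmatrix}\rho(g)&\phi(g)\rho(g)\\0&\rho(g)\end{pmatrix}. \]
Its isomorphism class depends only on the class of $\phi$. The same applies to cocycles with values in $W$. If $w|p$, we call $\phi\in H^1(F_w,W_N)$ \emph{admissible} when $\cE(\phi)$ is torsion semistable. If $w\nmid p$, we call every class admissible.

\begin{lemma}\label{lem_limit}
Let $w$ be a finite place of $F$, let $\psi\in H^1(F_w,W(1))$ have image in $H^1_f(F_w,W_E(1))$, and let $m\geq1$. For all sufficiently large $N$, every admissible $\phi\in H^1(F_w,W_N)$ satisfies $\langle\phi,\psi\rangle_w\equiv0\bmod p^m$.
\end{lemma}

\begin{proof}
For $N\geq m$, let $Z_N$ be the set of admissible classes for which the congruence fails. These finite sets form an inverse system, so it is enough to show that one of them is empty. If none is, their inverse limit contains a class $\phi\in H^1(F_w,W)$, and $\phi$ pairs non-trivially with $\psi$. The image of $\phi$ in $H^1(F_w,W_E)$ lies in $H^1_g$: there is nothing to check if $w\nmid p$, and if $w|p$ then $\cE(\phi)[1/p]$ is semistable by Theorem \ref{thm_liu}. By (P3) it lies in $H^1_f$. So it is orthogonal to $\psi$, a contradiction.
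\end{proof}

\subsection{The dual Selmer group}

\begin{lemma}\label{lem_dual}
We have $h^1_f(F^+,W_E)=h^1_f(F^+,W_E(1))$.
\end{lemma}

\begin{proof}
We use (\ref{eqn_euler}). The $G_F$-invariants of $W_E$ are the scalars, on which $c$ acts by $-1$, and $W_E(1)$ has no invariants by (P1). By (P2), a place $v|p$ contributes $[F^+_v:\bQ_p]\,n(n-1)/2$. By (P4), the invariants at a real place form an orthogonal Lie algebra, of dimension $n(n-1)/2$. So the two sums cancel.
\end{proof}

The next lemma is a one-class version of the argument in \cite[Lemma 2.26]{NT23}. The use of weights goes back to Serre \cite{Ser71}; see also \cite[Lemma 6.2]{Kis04}.

\begin{lemma}\label{lem_sigma}
Let $\psi:G_F\to W_E(1)$ be a continuous cocycle which is not a coboundary. Then there are $\sigma\in G_{F(\zeta_{p^\infty})}$ and $k\geq1$ such that $\rho(\sigma)$ has $n$ distinct eigenvalues in $E$ and $\tr(\rho(\sigma)^k\psi(\sigma))\neq0$.
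\end{lemma}

\begin{proof}
We first show that $\psi$ is non-zero on the kernel of $\rho\oplus\epsilon$. Otherwise it is a cocycle of the compact $p$-adic Lie group $\Gamma=(\rho\oplus\epsilon)(G_F)$. Let $\gamma\in\Gamma$ be a Frobenius element at a place $w$ as in (P1). Its eigenvalues on the $\bQ_p$-vector space $W_E(1)$ have complex absolute value $q_w^{-1}$, while those on $\Lie\Gamma\subset M_n(E)\oplus\bQ_p$ have complex absolute value $1$. In particular $\gamma-1$ is invertible on $W_E(1)$, so after subtracting a coboundary we have $\psi(\gamma)=0$, and then $\psi(\gamma g\gamma^{-1})=\gamma\psi(g)$. The continuous homomorphism $g\mapsto(\psi(g),g)$ from $\Gamma$ to $W_E(1)\rtimes\Gamma$ is analytic. The derivative of $\psi$ is a $\gamma$-equivariant map $\Lie\Gamma\to W_E(1)$, hence zero. So this homomorphism agrees with $g\mapsto(0,g)$ on an open subgroup. As restriction to an open subgroup is injective on $H^1(\Gamma,W_E(1))$, we conclude that $\psi$ is a coboundary, a contradiction.

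Choose $g\in\ker(\rho\oplus\epsilon)$ with $\psi(g)\neq0$. By Definition \ref{def_enormous}, there are $\sigma_0\in G_{F(\zeta_{p^\infty})}$ and a projector $e=e_{\rho(\sigma_0),\alpha}$ with $\tr(e\psi(g))\neq0$. Since $\psi(g\sigma_0)=\psi(g)+\psi(\sigma_0)$, we have $\tr(e\psi(\sigma))\neq0$ for some $\sigma\in\{\sigma_0,g\sigma_0\}$. Finally, $e$ is a linear combination of positive powers of the invertible matrix $\rho(\sigma)=\rho(\sigma_0)$.
\end{proof}

\section{A result about Hecke operators}\label{sec_hecke}

Let $n\geq2$, and let $K/\bQ_l$ be a finite extension whose residue field has $q\equiv1\bmod p^N$ elements. Fix a Frobenius lift $\Phi\in W_K$ and a normalized $\tau\in I_K$, and let $\varpi\in K^\times$ and $u\in\cO_K^\times$ correspond to them under $\Art_K$. Since $K(\varpi^{1/p^N})/K$ is abelian, the Kummer character gives a homomorphism $a:\cO_K^\times\to\bZ/p^N$ with $a(u)=1$. It factors through the residue field.

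Let $J=\GL_n(\cO_K)$, and let $J_0\subset J$ consist of the matrices $y$ with $y_{i1}\equiv0\bmod\varpi$ for $i>1$. Then $a(y)=a(y_{11})$ defines a homomorphism $J_0\to\bZ/p^N$, whose kernel we call $J_1$. On the $J_1$-invariants of a smooth representation of $\GL_n(K)$ we have the operators
\[ d=\diag(u,1,\dots,1),\qquad V=[J_1zJ_1]=\sum_{b}\begin{pmatrix}\varpi&b\\0&1_{n-1}\end{pmatrix}, \]
where $z=\diag(\varpi,1,\dots,1)$ and $b$ runs over representatives of $(\cO_K/\varpi)^{n-1}$. They commute, because $d$ normalizes $J_1$ and commutes with $z$. The kernel of $d-1$ is the space of $J_0$-invariants, and $\Tr=\sum_{y\in J/J_0}y$ maps this space to the $J$-invariants.

Part (1) below is a form of the usual calculation at a Taylor--Wiles place (compare \cite[\S3.1]{CHT08}). Part (2) reflects the fact that modulo $q-1$ the Satake transform is restriction to the torus, as exploited in \cite{Ven19}.

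\begin{proposition}\label{prop_local}
Let $\mu$ be an irreducible smooth representation of $\GL_n(K)$ over $\Qpbar$, and let $t_\mu:W_K\to\Qpbar$ be the trace of $\rec^T(\mu)$.
\begin{enumerate}
\item For $j\geq0$, the operator $V^j(d-1)$ acts on $\mu^{J_1}$ by the scalar $t_\mu(\Phi^j\tau)-t_\mu(\Phi^j)$.
\item Suppose that $\mu$ is unramified and that the eigenvalues of $\Phi$ on $\rec^T(\mu)$ lie in $\Zpbar$. For $j\geq1$, the operator $\Tr\circ V^j$ acts on $\mu^J$ by an element of $\Zpbar$ which is congruent to $t_\mu(\Phi^j)$ modulo $p^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For smooth characters $\chi_1,\dots,\chi_n$ of $K^\times$, let $I(\chi)$ be the principal series of smooth functions $\varphi$ on $\GL_n(K)$ such that
\[ \varphi(bg)=\prod_i\chi_i(b_{ii})|b_{ii}|^{n-i}\,\varphi(g) \]
for upper triangular $b$. Its irreducible subquotients do not depend on the order of the $\chi_i$, and they satisfy $t_\mu\circ\Art_K=\sum_i\chi_i$. We may assume $\mu^{J_1}\neq0$. Since $J_1$ contains the pro-$l$ radical of an Iwahori subgroup, $\mu$ is then a subquotient of some $I(\chi)$ (see for example \cite[\S2.2]{ACC23}).

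(1) The space $\mu^{J_1}$ is a sum of eigenspaces for characters $\eta$ of $J_0/J_1$, which we also view as characters of $\cO_K^\times$. Fix one which occurs. Passing to the $\eta$-eigenspace is an exact functor, so $\eta$ occurs in $I(\chi)$. By the Iwasawa and Bruhat decompositions, an $\eta$-eigenvector $\varphi\in I(\chi)$ is determined by its values at the permutation matrices $s_i$ of the transpositions $(1\ i)$, where $1\leq i\leq n$ and $s_1=1$. Translating by the diagonal matrices in $J$, we see that $\varphi(s_i)\neq0$ forces $\chi_i|_{\cO_K^\times}=\eta$ and forces the other $n-1$ characters to be unramified.

If $\eta=1$, then every $\chi_i$ is unramified, and both the operator and the scalar are zero. If $\eta\neq1$, then exactly one $\chi_i$ is ramified, and we may reorder so that it is $\chi_1$. An $\eta$-eigenvector $\varphi$ is then determined by $\varphi(1)$, and
\[ (V\varphi)(1)=q^{n-1}\chi_1(\varpi)|\varpi|^{n-1}\varphi(1)=\chi_1(\varpi)\varphi(1). \]
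So $V^j(d-1)$ acts by $\chi_1(\varpi)^j(\chi_1(u)-1)=\sum_i\chi_i(\varpi)^j(\chi_i(u)-1)$, as claimed.

(2) On $J$-invariants, $\Tr\circ V^j$ is given by a $J$-invariant sum of $[J:J_0]q^{j(n-1)}$ cosets in $Jz^jJ/J$. The latter is a transitive $J$-set of cardinality $\#\mathbf{P}^{n-1}(\cO_K/\varpi^j)=[J:J_0]q^{(j-1)(n-1)}$. So $\Tr\circ V^j=q^{n-1}[Jz^jJ]$, and our scalar is
\[ q^{n-1}\sum_{g\in Jz^jJ/J}\varphi(g), \]
where $\varphi\in I(\chi)^J$ has $\varphi(1)=1$.

Each coset has a unique upper triangular representative $g$ with $g_{ii}=\varpi^{m_i}$, $m_i\geq0$, in which each $g_{ii'}$ ($i<i'$) is a combination of $1,\varpi,\dots,\varpi^{m_i-1}$ with Teichm\"uller coefficients. The diagonal Teichm\"uller matrices $\diag(y_1,\dots,y_n)$ permute these representatives by conjugation, preserving $\varphi(g)\in\Zpbar$. If $g_{ii'}\neq0$ for some $i<i'$, the stabilizer of $g$ lies in the subgroup $y_i=y_{i'}$, so its orbit has size divisible by $q-1$. Modulo $p^N$, only the $n$ diagonal representatives remain. They contribute $\sum_i\chi_i(\varpi)^jq^{-j(n-i)}\equiv t_\mu(\Phi^j)$.
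\end{proof}

\section{Reciprocity}\label{sec_reciprocity}

\subsection{Set-up}\label{subsec_setup}
We keep the notation of \S\ref{subsec_rho}. This section proves the following case of Theorem \ref{thm_main}.

\begin{theorem}\label{thm_special}
In the situation of Theorem \ref{thm_main}, suppose also that:
\begin{itemize}
\item $n\geq2$, $[F^+:\bQ]$ is even, and $F/F^+$ is unramified at all finite places;
\item the places of $F$ which divide $p$, or at which $\pi$ ramifies, are split over $F^+$;
\item $\pi_w$ has a non-zero Iwahori-fixed vector for every $w|p$.
\end{itemize}
Then $H^1_f(F^+,W_E)=0$.
\end{theorem}

Let $S$ be a finite set of places of $F^+$, all split in $F$, which contains the places above $p$, those below a ramified place of $\pi$, and at least one other. Our assumptions imply that there is a unitary group $G$ in $n$ variables for $F/F^+$ which is compact at infinity and quasi-split at every finite place. When $v=ww^c$ splits, we identify $G(F^+_v)$ with $\GL_n(F_w)$, and write $\mu_w$ for the resulting local component of a representation $\mu$ of $G(\bA_{F^+}^\infty)$.

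We now recall the standard theory of automorphic forms on $G$. By \cite[\S5]{Lab11}, $\pi$ descends to an automorphic representation of $G$. Its finite part $\mu_0$, viewed over $\Qpbar$ using $\iota$, satisfies $\mu_{0,w}\cong\iota^{-1}\pi_w$ at split places. Moreover $\mu_0^U\neq0$ for an open compact subgroup $U=\prod_vU_v$ which is hyperspecial outside $S$ (equal to $\GL_n(\cO_{F_w})$ at split places) and Iwahori above $p$. Shrinking $U$ at a place of $S$ prime to $p$, we arrange that
\begin{equation}\label{eqn_small}
G(F^+)\cap gUg^{-1}=\{1\}\quad\text{for all }g\in G(\bA_{F^+}^\infty).
\end{equation}
After enlarging $E$, the archimedean component of the descent determines an algebraic representation over $E$, in which we choose a $U_p$-stable lattice $\cV$ \cite[\S2.2]{Ger19}. For an open subgroup $U'=\prod_vU'_v\subset U$ with $U'_p=U_p$, and $A=\cO$ or $\cO_N$, put
\[ \cM(U',A)=\{f:G(F^+)\backslash G(\bA_{F^+}^\infty)\to\cV\otimes_\cO A\ :\ f(gy)=y_p^{-1}f(g)\text{ for }y\in U'\}. \]
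By (\ref{eqn_small}) this is a finite direct sum of copies of $\cV\otimes_\cO A$, indexed by double cosets. In particular $\cM(U',\cO_N)=\cM(U',\cO)/p^N$. There is a decomposition
\begin{equation}\label{eqn_decomposition}
\cM(U',\cO)\otimes_\cO\Qpbar\cong\bigoplus_\mu\mu^{U'},
\end{equation}
compatible with Hecke operators away from $p$. Here $\mu$ runs, with multiplicity, over the finite parts of the automorphic representations of $G$ with the given archimedean component.

Each $\mu$ with $\mu^{U'}\neq0$ has a continuous representation $r_\mu:G_F\to\GL_n(\Qpbar)$ with the following properties. (It is obtained by base change \cite[\S5]{Lab11}, applying \cite[Theorem 2.1.1]{BLGGT14} to the cuspidal constituents; compare \cite[Theorem 2.3]{Gue11}.)
\begin{enumerate}
\item[(A1)] $r_\mu^c\cong r_\mu^\vee\otimes\epsilon^{1-n}$.
\item[(A2)] $r_\mu$ is unramified above each $v\nmid p$ at which $U'_v$ is hyperspecial.
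\item[(A3)] If $w\nmid p$ is split over $F^+$, then $r_\mu|_{W_{F_w}}$ has the same trace as $\rec^T(\mu_w)$.
\item[(A4)] $r_\mu$ is semistable above $p$, with the same Hodge--Tate weights as $\rho$.
\end{enumerate}

By (\ref{eqn_decomposition}), after enlarging $E$ once more, the spherical Hecke operators at split places outside $S$ are simultaneously diagonalizable on $\cM(U,\cO)[1/p]$. We can therefore fix
\[ f\in\cM(U,\cO),\qquad\ell\in\Hom_\cO(\cM(U,\cO),\cO),\qquad\ell(f)\neq0, \]
such that these operators act on both $f$ and $\ell$ by their eigenvalues on $\mu_0^U$. Put $C=C_0\,\ell(f)\neq0$, with $C_0$ as in Proposition \ref{prop_cocycle}.

\subsection{Hecke algebras}
By a \emph{Taylor--Wiles place of level $N$} we mean a place $w$ of $F$, split over a place $v\notin S$ of $F^+$, with $q_w\equiv1\bmod p^N$. Fix such a place, a decomposition group $G_{F_w}\subset G_F$, and elements $\Phi,\tau$ as in \S\ref{sec_hecke}. We use the notation of that section with $K=F_w$. Define $U_1\subset U_0\subset U$ by replacing $U_v=J$ with $J_1$ and $J_0$, and regard $a$ as a homomorphism $U_0\to\bZ/p^N$ with kernel $U_1$.

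Let $\widetilde\bT=\prod_\mu\Qpbar$, the product being over the non-zero summands of (\ref{eqn_decomposition}) for $U'=U_1$. This ring acts faithfully on that space. Let $r=(r_\mu)_\mu:G_F\to\GL_n(\widetilde\bT)$ and $t=\tr r$. If $w'$ is a split place of $F$ not above $S\cup\{v\}$, then by (A3) the value of $t$ at a Frobenius element at $w'$ is the standard Hecke operator $T_{w'}$. Let $\bT\subset\widetilde\bT$ be the $\cO$-algebra generated by these operators. It preserves $\cM(U_1,\cO)$, so it is finite over $\cO$ and acts on $\cM(U_1,\cO_N)$. It commutes with $d$, $V$ and $\Tr$. Let $\lambda:\bT\to\cO$ be the character by which it acts on $f$ and $\ell$.

The split places of $F$ have density one. By the Chebotarev density theorem, $t$ takes values in $\bT$ and $\lambda\circ t=\tr\rho$. Proposition \ref{prop_local}, together with (A3) and (P3), gives
\begin{align}
t(\Phi^j(\tau-1))&=V^j(d-1)&&\text{on }\cM(U_1,\cO),\text{ for }j\geq0,\label{eqn_lgc}\\
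\Tr V^jf&=\tr(\rho(\Phi)^j)\,f&&\text{in }\cM(U,\cO_N),\text{ for }j\geq1.\label{eqn_trace}
\end{align}

\subsection{The cocycle associated to a Taylor--Wiles place}

\begin{proposition}\label{prop_derivation}
For each $k\geq1$, there is a derivation $D:\bT\to\cO_N$ at $\lambda$ such that
\[ D\bigl(t(\Phi^j(\tau-1))\bigr)=\ell(f)\tr(\rho(\Phi)^{j+k})\quad\text{for all }j\geq0. \]
\end{proposition}

\begin{proof}
Let $f'=V^kf\in\cM(U_0,\cO_N)$, and choose representatives $g_i$ for the double quotient $G(F^+)\backslash G(\bA^\infty_{F^+})/U_0$. By (\ref{eqn_small}), each $g$ is uniquely of the form $\gamma g_iy$ with $\gamma\in G(F^+)$ and $y\in U_0$. Define $h(g)=a(y)f'(g)$. For $y'\in U_0$ we then have
\[ h(gy')=(y'_p)^{-1}\bigl(h(g)+a(y')f'(g)\bigr). \]
Thus $h\in\cM(U_1,\cO_N)$ and $(d-1)h=f'$.

For $s\in\bT$ we have $(d-1)(s-\lambda(s))h=(s-\lambda(s))f'=0$. So $(s-\lambda(s))h$ lies in $\cM(U_0,\cO_N)$, and we can define
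\[ D(s)=\ell\bigl(\Tr\,(s-\lambda(s))h\bigr). \]
The algebra $\bT$ acts on the functional $\ell\circ\Tr$ through $\lambda$. Applying this functional to the identity
\[ (ss'-\lambda(ss'))h=s\,(s'-\lambda(s'))h+\lambda(s')\,(s-\lambda(s))h \]
shows that $D$ is a derivation at $\lambda$.

Now let $s=t(\Phi^j(\tau-1))$. Then $\lambda(s)=0$, because $\rho(\tau)=1$. By (\ref{eqn_lgc}), $sh=V^j(d-1)h=V^{j+k}f$. The formula for $D(s)$ follows from (\ref{eqn_trace}).
\end{proof}

At $w^c$ we use the decomposition group $cG_{F_w}c^{-1}$, which contains the Frobenius lift $\Phi^c$. Since $c$ inverts $\zeta_{p^N}$, the element $\tau'=(\tau^c)^{-1}$ is normalized.

\begin{proposition}\label{prop_class}
For each $k\geq1$, there is a continuous cocycle $\phi:G_F\to W_N$ with the following properties.
\begin{enumerate}
\item It is unramified at the places not above $S\cup\{v\}$, and admissible above $p$.
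\item For every $j\geq0$,
\[ \tr\bigl(\phi(\tau)\rho(\Phi)^j\bigr)=\tr\bigl(\phi(\tau')\rho(\Phi^c)^{-j}\bigr)=C\tr(\rho(\Phi)^{j+k}). \]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop_cocycle} to the derivation just constructed, and put $\phi(g)=\delta(g)\rho(g)^{-1}$. This is a cocycle.

(1) Let $B=r(\cO[G_F])$. Each $r_\mu$ preserves a lattice over some finite extension of $E$, so $B$ is a finite free $\cO$-module. Under left multiplication by $G_F$, it is a lattice in a $\bQ_p$-subrepresentation of $\bigoplus_\mu r_\mu^{\oplus n}$. As $\rho$ and $\delta$ vanish on $\ker r$, the action of $\cO[G_F]$ on $\cE(\phi)$ factors through $B$. Hence $\cE(\phi)$ is a quotient of $B^{2n}$. This shows that $\phi$ is continuous, and (1) follows from (A2) and (A4).

(2) Since $\rho(\tau)=\rho(\tau')=1$ and $\delta(1)=0$, the first two expressions are the values of $\tr\delta=C_0\,D\circ t$ at $\Phi^j(\tau-1)$ and at $(\tau'-1)(\Phi^c)^{-j}$. These elements are exchanged by the linear map extending $g\mapsto(g^c)^{-1}$. By (A1) we have $t((g^c)^{-1})=\epsilon(g)^{n-1}t(g)$, and $\epsilon\equiv1\bmod p^N$ on $G_{F_w}$. So the two values agree, and Proposition \ref{prop_derivation} computes the first.
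\end{proof}

\subsection{The reciprocity argument}

\begin{proof}[Proof of Theorem \ref{thm_special}]
By Lemma \ref{lem_dual}, it suffices to show that $H^1_f(F^+,W_E(1))$ is zero. Suppose that the cocycle $\psi:G_{F^+}\to W_E(1)$ represents a non-zero element. Its restriction to $G_F$ is not a coboundary, lies in $H^1_f$ at every finite place, and vanishes on the inertia groups away from $S$. Choose $\sigma$ and $k$ as in Lemma \ref{lem_sigma}.

Since $\rho(\sigma)$ has distinct eigenvalues, $W_E=E[\rho(\sigma)]\oplus(\sigma-1)W_E$. So there are a polynomial $P$ over $E$ and $Y\in W_E$ with
\begin{equation}\label{eqn_sigma}
\psi(\sigma)=P(\rho(\sigma))+(\sigma-1)Y.
\end{equation}
The cocycle relation gives $\psi(\sigma^c)=c\,\psi(\sigma)-(\sigma^c-1)\psi(c)$. Recall that $c$ acts on $W_E(1)$ by $X\mapsto X^*$, and that $\rho(\sigma)^*=\rho(\sigma^c)^{-1}$ because $\epsilon(\sigma)=1$. Hence
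\begin{equation}\label{eqn_sigmac}
\psi(\sigma^c)=P(\rho(\sigma^c)^{-1})+(\sigma^c-1)Y'
\end{equation}
for some $Y'\in W_E$. After multiplying $\psi$ by a power of $p$, we may assume that $\psi(G_F)\subset W(1)$ and that $P$, $Y$ and $Y'$ are integral. Put
\[ \kappa=\tr\bigl(\rho(\sigma)^kP(\rho(\sigma))\bigr)=\tr\bigl(\rho(\sigma)^k\psi(\sigma)\bigr)\neq0. \]
Choose $m$ with $2C\kappa\notin p^m\cO$. Then choose $N\geq m$ large enough that the conclusion of Lemma \ref{lem_limit} holds for $\psi$ at each place of $F$ above $S$.

By the Chebotarev density theorem, there is a split place $w$ of $F$, not above $S$, with a Frobenius lift $\Phi\in G_F$ such that the reductions of $\rho$, $\epsilon$ and $\psi$ modulo $p^N$ take the same values at $\Phi$ as at $\sigma$, and the same values at $\Phi^c$ as at $\sigma^c$. In particular, $w$ is a Taylor--Wiles place of level $N$. Let $\phi$ be the cocycle of Proposition \ref{prop_class}.

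We compute the pairings at $w$ and $w^c$ by Lemma \ref{lem_tame}. The terms involving $Y$ and $Y'$ in (\ref{eqn_sigma}) and (\ref{eqn_sigmac}) contribute nothing, because $\phi(\tau)$ commutes with $\rho(\Phi)$ and $\phi(\tau')$ commutes with $\rho(\Phi^c)$. By Proposition \ref{prop_class}(2), we obtain in $\cO_N$
\begin{align*}
\langle\phi,\psi\rangle_w&=\pm\tr\bigl(\phi(\tau)P(\rho(\Phi))\bigr)=\pm C\kappa,\\
\langle\phi,\psi\rangle_{w^c}&=\pm\tr\bigl(\phi(\tau')P(\rho(\Phi^c)^{-1})\bigr)=\pm C\kappa,
\end{align*}
with the same sign in both lines. At the places above $S$ the pairing is zero modulo $p^m$, by the choice of $N$. At all other finite places it is zero, since both classes are unramified, and $F$ has no real places. The local invariants of $\phi\cup\psi\in H^2(F,\cO_N(1))$ sum to zero. Therefore $2C\kappa\equiv0\bmod p^m$, contrary to the choice of $m$.
\end{proof}

\section{The general case}\label{sec_general}

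It remains to make a soluble base change, as in \cite[\S5]{NT23}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Restriction to a finite extension is injective on $H^1_f$. If $n=1$, the theorem follows from $H^1_f(F,\Qpbar)=0$, which is the finiteness of the class group. So let $n\geq2$.

The group $\Gamma=(\rho\oplus\epsilon)(G_F)$ has an open normal subgroup $\Gamma_1$ which is a finitely generated pro-$p$ group. The Frattini subgroup $\Gamma_2$ of $\Gamma_1$ is open and normal in $\Gamma$. If a closed subgroup of $\Gamma$ surjects onto $\Gamma/\Gamma_2$, then its intersection with $\Gamma_1$ surjects onto $\Gamma_1/\Gamma_2$, so it contains $\Gamma_1$ and equals $\Gamma$. Let $F'/F^+$ be the Galois closure of the extension of $F$ cut out by $\Gamma/\Gamma_2$.

By \cite[Lemma 4.1.2]{CHT08}, there is a finite soluble Galois extension $L^+/F^+$, linearly disjoint from $F'$, with any prescribed finite Galois completions at finitely many places. We prescribe the trivial extension at the real places. At each finite place $v$ which divides $p$, ramifies in $F$, or lies below a ramified place of $\pi$, we prescribe an extension which contains $F_w$, and over which the Weil group representation in $\rec(\pi_w)$ becomes unramified, for each $w|v$. At one further place we prescribe a quadratic extension, so that $[L^+:\bQ]$ is even.

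Then $L=L^+F$ is a CM field, and $G_L$ surjects onto $\Gamma/\Gamma_2$, hence onto $\Gamma$. So $\rho(G_{L(\zeta_{p^\infty})})=\rho(G_{F(\zeta_{p^\infty})})$ is enormous. The base change $\pi_L$ of $\pi$ \cite[Ch.~3, Theorems 4.2 and 5.1]{AC89} is cuspidal: otherwise, at some cyclic step, the Galois representation would be isomorphic to its twist by a non-trivial character of that step, and $\rho|_{G_L}$ would be reducible. It is regular algebraic and of unitary type, and $r_{\pi_L,\iota}\cong r_{\pi,\iota}|_{G_L}$. Our local prescriptions ensure that Theorem \ref{thm_special} applies to $\pi_L$. Thus $H^1_f(L^+,W_E)=0$, and so $H^1_f(F^+,W_E)=0$.
\end{proof}

\end{document}
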